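# How Many Prices Does a Queue Need? Tight Guarantees for General Queueing Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A service provider sells to price-sensitive customers and maximizes revenue minus a congestion cost. It may post any of $k$ fixed prices or temporarily stop selling. We determine exactly what fraction of the optimal dynamic pricing profit such a provider can guarantee. The answer is $U(k-1)/(1+U(k-1))$, where $U(s)$ is the expected number of independent uniform $[0,1]$ variables needed for their sum to exceed $s$. One price guarantees $1/2$, two prices guarantee $e/(e+1)\approx 73.1\%$, and the loss with $k$ prices is asymptotically $1/(2k)$. The guarantee allows renewal arrivals, general service times, irregular valuations and nonlinear delay costs. It covers the $GI/G/C$ queue, as well as tandem lines and fork-join networks of any size. For every $k$ it is already tight for the $M/G/1$ queue with regular valuations. The key assumption is that no customer is delayed by a later one. Without it, no fixed number of prices guarantees a positive fraction of the optimal profit, even in a feed-forward Jackson network.

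## 1. Introduction

Cloud platforms, repair shops and make-to-order factories all face a choice between a price list and surge pricing. A price list is easy to explain and to administer. A price that follows congestion earns more, because it reserves a crowded system for the customers who value it most. To choose between them, a provider needs to know how large the difference can be.

Bergquist and Elmachtoub (2023) answered this for the $M/M/C$ queue with regular valuations. They showed that one price, together with a cutoff on the queue length, earns at least half of the optimal revenue net of holding cost. They asked about general service times and about networks. Real systems also have bursty or scheduled demand, and real price lists often have two or three tiers. We ask how much of the optimal profit $k$ prices can guarantee in such systems.

The existing arguments do not reach this setting. They bound the optimal policy through its average arrival rate, and they evaluate the static policy through an explicit stationary distribution. With bursty arrivals the first bound can be loose by an arbitrary factor, and for a general queue no such distribution is available.

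Our proof uses neither. The $k$-price policy runs a simulated copy of the dynamic policy and imitates its sales one at a time. When it cannot sell as fast as the copy, it pauses the copy and waits for a buyer. Pauses only spread admissions further apart, so every real customer is delayed no more than her simulated counterpart. This removes the congestion cost from the comparison. What remains is a one-dimensional rounding problem, which we solve exactly.

Our contributions are as follows.

- Theorem 1 shows that $k$ prices earn at least $\alpha_k=U(k-1)/(1+U(k-1))$ of the optimal dynamic profit. It applies to a broad class of systems in which no customer is delayed by a later one. The constant does not depend on the number of servers or stations, or on any distribution.
- Theorem 2 shows that $\alpha_k$ is the best possible constant for every $k$. The upper bound holds against all $k$-price policies.
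- Corollary 1 shows that in the $GI/M/C$ queue the guarantee is achieved by queue-length thresholds. For $k=1$ these are the policies of Bergquist and Elmachtoub.
- Theorem 3 shows that no constant guarantee holds for Jackson networks, for any fixed $k$.

### 1.1. Literature Review

We group earlier work by the number of prices it allows.

*One price.* The dynamic pricing model goes back to Low (1974). The closest work to ours is Bergquist and Elmachtoub (2023). Their guarantee for the $M/M/C$ queue is one minus the Erlang blocking probability at load $C$, which is $1/2$ when $C=1$. For Erlang loss systems, see Levi and Radovanović (2010), Besbes et al. (2022), and Elmachtoub and Shi (2023). The last paper also treats general service times and irregular valuations. Banerjee et al. (2022) and Elmachtoub and Shi (2026) give guarantees for closed vehicle-sharing networks, and Suk and Wang (2017) study asymptotic optimality in tandem queues.

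All of these works assume Poisson arrivals. At a single station with Poisson arrivals, a policy that never queues is an Erlang loss system, so the case $k=1$ is within reach of their methods. To our knowledge, no universal guarantee was known for renewal arrivals or for open networks with holding costs.

*Several prices.* Kim and Randhawa (2018), Balseiro et al. (2023), and Qu and Varma (2026) find the asymptotic loss of two-price policies in single-station systems. Huang (2026) studies the number of prices needed in multi-unit prophet inequalities, where there is no queue. We know of no earlier tight worst-case ratio for $k\ge2$ prices in a queue.

*Tools.* The monotonicity in Lemma 2(a) is of the kind used by Baccelli and Foss (1995) to study stability. The case $m=1$ of Lemma 1 is the $1/e$ minimax regret of Bergemann and Schlag (2008). Threshold structure for admission to $GI/M/C$ queues is classical (Yechiali 1972, Stidham 1978). The revenue curves in Theorem 2 extend the affine curves in the tight example of Elmachtoub and Shi (2026).

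### 1.2. Organization

Section 2 gives the model. Section 3 proves the guarantee and its tightness. Section 4 treats networks with overtaking, and Section 5 concludes.

## 2. Model

Potential customers arrive at times $0=t_1\le t_2\le\cdots$. The interarrival times are i.i.d. with mean $1/\Lambda\in(0,\infty)$. The provider posts a price $p\in[0,\infty]$, where $p=\infty$ means that the system is closed. A customer joins if her valuation is at least $p$.

Valuations are i.i.d., and $q(p)$ denotes the probability of joining. We assume only that $pq(p)\to0$ as $p\to\infty$, which holds whenever valuations have a finite mean. Thus $\bar r:=\sup_p pq(p)$ is finite. Valuations are called *regular* if revenue is a concave function of the purchase rate.

### 2.1. Ordered Systems

Number the admitted customers $n=1,2,\dots$, and let $a_n$ be their admission times. Customer $n$ brings tasks $v=1,\dots,d$ with durations $S_{n,v}\ge0$ of finite mean. The duration vectors are i.i.d. across customers, with arbitrary dependence within a vector. Arrivals, valuations and durations are mutually independent.

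Task $(n,v)$ starts at time $B_{n,v}$ and is completed at time $D_{n,v}=B_{n,v}+S_{n,v}$. The sojourn time of customer $n$ is $W_n=\max_vD_{n,v}-a_n$.

We call the system **ordered** if two conditions hold.

1. Each start time is $B_{n,v}=\max(a_n,f_{n,v})$. Here $f_{n,v}$ is $-\infty$, or a formula built with $\max$ and $\min$ from completion times $D_{n',v'}$ with $(n',v')$ lexicographically before $(n,v)$.
2. From the admission of a customer who finds the system empty, it evolves as if she were the first customer.

The following systems are ordered.

- *The first-come first-served $GI/G/C$ queue.* Here $d=1$, and $f_{n,1}$ is the $C$-th largest of $D_{1,1},\dots,D_{n-1,1}$. An order statistic is a maximum of minima.
- *Tandem lines of single servers.* Here $f_{n,v}=\max(D_{n,v-1},D_{n-1,v})$. If service at station $v$ requires one of $b$ places at station $v+1$ to be free, we add the argument $D_{n-b,v+1}$.
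- *Acyclic fork-join networks of single servers.* Here $f_{n,v}$ is the maximum of $D_{n-1,v}$ and of $D_{n,v'}$ over the predecessors $v'$ of $v$.

We also allow a customer to carry a label, drawn jointly with her durations and revealed on admission. The provider may then make a dispatching decision. The labels and decisions of customers $1,\dots,n$ may determine which tasks of customer $n$ are performed and which formulas apply. This covers known job sizes, and dispatching to parallel servers of different speeds.

### 2.2. Objective and Policies

A policy observes arrivals, purchases, labels and task completions as they occur. It may use the whole history and may randomize.

A customer with sojourn time $w$ costs $c(w)$, where $c\ge0$ is nondecreasing and unbounded. Let $Z_N(\pi)$ be the expected sum of price minus cost over those of the first $N$ arrivals who join. The profit rate is
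$$\mathcal Z(\pi)=\Lambda\limsup_{N\to\infty}Z_N(\pi)/N .$$
For a linear cost $c(w)=hw$ and an ergodic policy, Little's law shows that this is the revenue rate minus $h$ times the mean number in system.

A **$k$-price policy** has a fixed menu of at most $k$ finite prices. At every arrival it either posts one of them or is closed. Let $\mathcal Z^*$ be the supremum of $\mathcal Z$ over all policies, and let $\mathcal Z_k$ be its supremum over $k$-price policies.

### 2.3. The Uniform Renewal Function

For $s\ge0$, let $U(s)$ be the expected number of independent uniform $[0,1]$ variables needed for their sum to exceed $s$. Set $U(s)=0$ for $s<0$. Conditioning on the first variable gives
$$U(s)=1+\int_{s-1}^sU(x)\,dx,\qquad s\ge0. \tag{1}$$
So $U$ is continuous and strictly increasing on $[0,\infty)$. The measure $dU$ has a unit atom at $0$ and density $u(s):=U(s)-U(s-1)$ on $(0,\infty)$.

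We have $U(0)=1$, $U(1)=e$ and $U(2)=e^2-e$. Renewal theory gives $U(s)=2s+2/3+o(1)$ as $s\to\infty$. Define
$$\alpha_k=\frac{U(k-1)}{1+U(k-1)} .$$

| $k$ | 1 | 2 | 3 | 4 | 5 | 10 |
|---|---|---|---|---|---|---|
| $\alpha_k$ (rounded) | 0.500 | 0.731 | 0.824 | 0.870 | 0.897 | 0.949 |

## 3. Guarantees for $k$-Price Policies

We state the results first and prove them in the subsections that follow.

**Theorem 1.** *In every ordered system and for every $k\ge1$,*
$$\mathcal Z_k\ \ge\ \alpha_k\,\mathcal Z^* .$$

**Theorem 2.** *For every $k\ge1$ and $\epsilon>0$, there is an $M/G/1$ queue with regular valuations and linear cost in which $\mathcal Z^*>0$ and $\mathcal Z_k\le(\alpha_k+\epsilon)\mathcal Z^*$.*

In Theorem 1, the decision to close, and the choice among the $k$ prices, may depend on the history. Thus the case $k=1$ says that a fixed price with admission control earns half of what dynamic pricing earns. With exponential service, the history can be replaced by the queue length.

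**Corollary 1.** *Consider the $GI/M/C$ queue with linear cost and no labels. The supremum of $\mathcal Z$ over the following policies is at least $\alpha_k\mathcal Z^*$: the price is a nondecreasing function of the number in system, takes at most $k$ finite values, and is infinite above a cutoff.*

Throughout this section, $m=k-1$ and $\ell=1/U(m)$, so that $\alpha_k=1/(1+\ell)$.

### 3.1. Rounding to $m$ Levels

For a finite set $T\subset(0,1]$, let $\lfloor x\rfloor_T$ be the largest element of $T$ that is at most $x$, or $0$ if there is none.

**Lemma 1.**

*(a) There is a random set $T$ of $m$ points such that $x-E\lfloor x\rfloor_T\le\ell$ for all $x\le1$.*

*(b) For every $\epsilon>0$, there is a finitely supported random variable $X\in(0,1]$ such that $E[X-\lfloor X\rfloor_T]\ge\ell-\epsilon$ for all $T$ with at most $m$ points.*

*Proof.* (a) Let $\omega$ be uniform on $(0,1)$, and put
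$$A_\omega=\{\omega+j:0\le j<m\},\qquad T_\omega=\{\ell\,U(s):s\in A_\omega\}.$$
The claim is trivial for $x<\ell$. Otherwise $x=\ell U(s)$ for some $s\in[0,m]$. The largest point $\sigma\le s$ of $\omega+\mathbb Z$ is uniform on $(s-1,s]$, and $\lfloor x\rfloor_{T_\omega}=\ell U(\sigma)$. By (1),
$$E\lfloor x\rfloor_{T_\omega}=\ell\,(U(s)-1)=x-\ell,\qquad x\in[\ell,1]. \tag{2}$$

(b) Let $\tau$ have law $\ell\,dU$ on $[0,m]$, and put $Y=\ell U(m-\tau)\in[\ell,1]$. We show that every $T_\omega$ maximizes $E\lfloor Y\rfloor_T$ over sets of at most $m$ points.

Raising a point of $T$ to $\ell$ cannot decrease $\lfloor Y\rfloor_T$. So we may take $T=\{\ell U(s):s\in A\}$ with $A\subset[0,m]$. Define a measure $\mu$ on the closed subintervals $[\sigma,m-\tau]$ of $[0,m]$ by $dU(\sigma)\,dU(\tau)$. Such an interval meets $A$ exactly when $\sigma$ is at most the largest point of $A$ in $[0,m-\tau]$. Hence
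$$E\lfloor Y\rfloor_T=\ell^2\,\mu(\text{intervals that meet }A).$$

Call an interval *short* if its length is less than $1$, and *long* otherwise. Let $\beta(s)$ be the measure of the short intervals that contain $s$. For $0\le s<s'\le m$,
$$\beta(s')-\beta(s)=\mu(\text{short, left end in }(s,s'])-\mu(\text{short, right end in }[s,s')).$$
A short interval with left end $x$ has $\tau\in(m-x-1,m-x]$, a set of $dU$-measure $u(m-x)$. A short interval with right end $x$ has $\sigma\in(x-1,x]$, a set of $dU$-measure $u(x)$. Both terms therefore equal $\int_s^{s'}u(x)u(m-x)\,dx$. So $\beta$ is a constant.

It follows that a set of at most $m$ points meets intervals of total measure at most $\mu(\text{long})+m\beta$. The set $A_\omega$ attains this bound, because it meets every long interval and meets each short interval at most once. So every $T_\omega$ is a maximizer.

Averaging over $\omega$ and using (2) gives $E[Y-\lfloor Y\rfloor_T]\ge\ell$ for all $T$ with at most $m$ points. Finally, assume $\epsilon<\ell$, and let $X$ be $Y$ rounded down to a multiple of $\epsilon$. Then $X\ge Y-\epsilon$ and $\lfloor X\rfloor_T\le\lfloor Y\rfloor_T$. ∎

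### 3.2. Stretching and Draining

The next lemma says that spreading out admissions harms no customer and hides no information.

**Lemma 2.** *Run an ordered system twice with the same durations, labels and dispatching decisions. Let the admission times be $a_n$ in the first run and $a_n'=a_n+\Delta_n$ in the second, where $0\le\Delta_1\le\Delta_2\le\cdots$.*

*(a) $W_n'\le W_n$ for all $n$.*

*(b) Let $\Delta\ge\Delta_n$. The completions of customers $1,\dots,n$ up to time $t$ in the first run can be computed from their completions up to time $t+\Delta$ in the second run, together with their admission times, labels and dispatching decisions.*

*Proof.* Formulas in $\max$ and $\min$ are monotone and commute with adding a constant. Induction in lexicographic order therefore gives
$$B'_{n,v}\le B_{n,v}+\Delta_n,\qquad D'_{n,v}\le D_{n,v}+\Delta_n .$$
This proves (a).

For (b), let $[x]_t$ equal $x$ if $x\le t$ and $\infty$ otherwise. This map is monotone, so it commutes with $\max$ and $\min$. Consider the tasks in lexicographic order. For the current task, $[B]_t$ is determined by the values $[D]_t$ already computed. Likewise, $[B']_{t+\Delta}$ is determined by the observed completions.

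If $B>t$, then $[D]_t=\infty$. If $B\le t$, then $B'\le B+\Delta$, so in the second run the task started at least $t-B$ before time $t+\Delta$. We therefore either know its duration or know that it exceeds $t-B$. In both cases we know $[D]_t$. ∎

Let $W_N^{\max}$ be the largest sojourn time among those of the first $N$ arrivals who join, or $0$ if none joins.

**Lemma 3.** *In an ordered system, $E\,W_N^{\max}=o(N)$, uniformly over policies with $Z_N(\pi)\ge0$.*

*Proof.* Let $S_n=\sum_vS_{n,v}$. A formula never exceeds its largest argument, so $W_n\le\max_{n'<n}W_{n'}+S_n$, with an empty maximum read as $0$. By induction, for any $w>0$,
$$W_N^{\max}\le w+\sum_nS_n\mathbf 1\{W_n>w\},$$
where the sum is over those who join among the first $N$ arrivals.

Since $Z_N\ge0$, the expected total cost is at most $N\bar r$. So the expected number of customers with $W_n>w$ is at most $N\bar r/c(w)$. For any $s>0$,
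$$\frac{E\,W_N^{\max}}N\le\frac wN+\frac{s\bar r}{c(w)}+E[S_1;S_1>s].$$
Let $N\to\infty$, then $w\to\infty$, and then $s\to\infty$. ∎

### 3.3. Proof of Theorem 1

Assume $\mathcal Z^*>0$, and fix $g$ with $0<g<\alpha_k\mathcal Z^*/\Lambda$. We construct a $k$-price policy that earns at least $g$ per arrival. By the choice of $g$, there are a policy $\pi$, a number $\epsilon>0$, and arbitrarily large $N$ with
$$Z_N(\pi)\ge N\big(g(1+\ell)+\epsilon\big). \tag{3}$$

**The menu.** Let
$$\kappa=\max_{p\ge0}\{p-g/q(p)\},$$
where the expression is $-\infty$ if $q(p)=0$. The maximum exists, because the expression is upper semicontinuous and tends to $-\infty$. Let $p_0$ attain it, and put $q_0=q(p_0)>0$. Define
$$\varphi(p)=(p-\kappa)q(p)/g,\qquad\varphi(\infty)=0.$$
Then $\varphi\le1$ and $\varphi(p_0)=1$. The expected revenue from an offer at price $p$ is $\kappa q(p)+g\varphi(p)$.

For $y\in(0,1]$, let $p(y)$ be the largest price with $\varphi\ge y$. It exists because $q$ is left-continuous and $\varphi(p)\to0$ as $p\to\infty$. Put $p(0)=\infty$. Given a set $T$ of $m$ points, the menu is
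$$\{p_0\}\cup\{p(y):y\in T\},$$
which has at most $k$ prices.

**Imitating one offer.** Let $p$ be any price, and put $q=q(p)$ and $y=\lfloor\varphi(p)\rfloor_T$. The following procedure uses only the menu. It makes one sale with probability exactly $q$, and no sale otherwise. Let $R$ be its revenue, and let $K\ge1$ be the number of arrivals it uses.

*Case $q\le q_0$.* Since $p(y)\ge p$, we have $q(p(y))\le q\le q_0$. Make a single offer, randomizing between $p(y)$ and $p_0$ so that the purchase probability is $q$. Both prices have $\varphi\ge y$. Hence $E[R]\ge\kappa q+gy$ and $K=1$.

*Case $q>q_0$.* Offer $p_0$. If it is declined, then with probability $(q-q_0)/(1-q_0)$ keep offering $p_0$ to successive arrivals until one joins. A sale occurs with probability $q$, and $E[K]=1+(q-q_0)/q_0=q/q_0$. Hence
$$E[R-gK]=q\,(p_0-g/q_0)=\kappa q .$$

Since $y\le1$, in both cases $E[R-gK]\ge\kappa q+gy-g$. Equivalently,
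$$E[R-gK]\ \ge\ p\,q(p)-g-g\big(\varphi(p)-\lfloor\varphi(p)\rfloor_T\big). \tag{4}$$

**The simulation.** Start with a customer who finds the system empty. We run a copy of the system under $\pi$ for $N$ steps.

In step $i$, the copy receives its $i$-th arrival, and $\pi$ names a price. We imitate that offer in the real system, beginning with the current real arrival. The copy's clock is stopped from the first to the last arrival that the procedure uses, and otherwise runs with the real clock. If a real customer joins, the copy admits a customer with the same durations and label, and we repeat the dispatching decision that $\pi$ makes for her. The next real arrival starts step $i+1$.

Each real admission occurs at its simulated time plus the total length of the pauses so far. These lags are nondecreasing, so Lemma 2 applies. By part (b), the history of the copy can be computed from real observations, so the policy is nonanticipating. By part (a), the total real cost is at most the total cost in the copy.

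The copy has exactly the law of the system under $\pi$, whatever $T$ is. Indeed, each of its interarrival times is a fresh draw, and so are the durations and label of each admitted customer. Given everything earlier, its offer at price $p$ succeeds with probability $q(p)$.

Now sum (4) over the $N$ steps, subtract the costs, and average over the random set $T$ of Lemma 1(a). Let $\Pi$ be the real profit, and let $K_{\rm tot}$ be the number of arrivals used. By (3),
$$E[\Pi-gK_{\rm tot}]\ \ge\ Z_N(\pi)-gN-g\ell N\ \ge\ \epsilon N .$$
Fix a set $T$ for which $E[\Pi-gK_{\rm tot}]\ge\epsilon N$.

**Restarting.** After step $N$, close until a customer finds the real system empty. She starts a new simulation with the same menu.

By Lemma 2(a), the real system empties within time $W_N^{\max}$, computed in the copy. This variable is independent of later interarrival times. A renewal function grows at most linearly, so by Lemma 3 the expected number of arrivals turned away while draining is $o(N)$.

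For large $N$, the expected profit of a cycle is therefore at least $g$ times its expected number of arrivals. The cycles are i.i.d., with finite expected length, revenue and cost. By the renewal-reward theorem, the profit per arrival converges to a limit of at least $g$. Letting $g\uparrow\alpha_k\mathcal Z^*/\Lambda$ completes the proof. ∎

### 3.4. Proof of Corollary 1

The policy just constructed never has more than $N$ customers present. Consider the Markov decision process observed at arrivals, with states $0,\dots,N$. Its actions are the menu prices and $\infty$, and only $\infty$ is allowed in state $N$. By memorylessness, its optimal gain is at least $g$.

We check that value iteration preserves the class of nonincreasing concave functions $f$. Write $y_n=f(n)-f(n+1)$, with $y_N=\infty$.

*Pricing.* This step replaces $f(n)$ by $f(n)+H(y_n)$, where $H(y)=\max_pq(p)(p-y)$ over the actions, and closing contributes $0$. The new differences are $y_n+H(y_n)-H(y_{n+1})$. They are nonnegative and nondecreasing, because $H$ is nonincreasing and $y+H(y)$ is nondecreasing.

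*Service.* Put $\nu_n=\min(n,C)/C$. One uniformized service step gives the differences $(1-\nu_{n+1})y_n+\nu_ny_{n-1}$. They are nonnegative, and consecutive ones increase by at least $(2\nu_{n+1}-\nu_n-\nu_{n+2})y_n\ge0$.

The transition between arrivals is a mixture of powers of the service step. The negative of the expected holding cost is a positive combination of these powers applied to $n\mapsto-n$. So the class is preserved.

State $0$ is reached in one transition with probability bounded away from zero. Hence the Bellman operator is a span contraction, and relative value iteration converges to a solution of the optimality equation (Puterman 1994, Section 8.5). The corresponding differences $y_n$ are nondecreasing. The largest maximizer of $q(p)(p-y_n)$ is then nondecreasing in $n$, and it defines an optimal policy. ∎

### 3.5. A Class of Instances Proving Theorem 2

The instance has plentiful low-value customers, who are worth admitting only to an idle server. It also has rare high-value customers at many price scales. The length of the current service determines which of these are worth admitting.

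**The instance.** Write $\alpha=\alpha_k$, so that $1-\alpha\ell=\alpha$. Take $X$ from Lemma 1(b), with values $x_1>\dots>x_L$ and probabilities $f_1,\dots,f_L$. Put $x_{L+1}=0$ and $b=1-\alpha E[X]\in(0,1)$. For a large number $M$, set
$$s_j=M^{3j},\qquad h=s_L,\qquad\lambda_j=\frac1{hMs_j}\qquad(0\le j\le L).$$

Arrivals are Poisson with rate $\Lambda=M$, and $c(w)=hw$. The service time is $s_j$ with probability $f_j/s_j$ for $1\le j\le L$, and is $0$ otherwise. Its mean is $1$. Define the concave function
$$\psi(\lambda)=\alpha\sum_{j=1}^L(x_j-x_{j+1})\min(1,\lambda/\lambda_j).$$
Then $\psi\le\alpha$, and $\psi(\lambda_j)\ge\alpha x_j$ for $j\ge1$.

A valuation is $h+b+\psi(\lambda)/\lambda$ with $\lambda$ uniform on $(0,\Lambda)$. For $\lambda\in[\lambda_L,\Lambda]$, the highest price with purchase rate $\lambda$ is therefore $h+b+\psi(\lambda)/\lambda$. The revenue curve $(h+b)\lambda+\psi(\lambda)$ is concave. A customer who pays this price and waits $w$ before service yields expected profit
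$$b+\psi(\lambda)/\lambda-hw. \tag{5}$$

**A dynamic policy earning $1-o(1)$ as $M\to\infty$.** When the system is empty, use rate $\Lambda$ and admit one customer. While her elapsed service time lies in $[s_{j-1},s_j)$, use rate $\lambda_j$, until a second customer joins. Stay closed at all other times until the system is empty again.

A second customer joins with probability at most $\lambda_1$, so the expected cycle length is $1+o(1)$. The first customer yields at least $b$.

Suppose the first service time is $s_j$. Then a second customer joins during $[s_{j-1},s_j)$ with probability at least $\lambda_j(s_j-s_{j-1})e^{-\lambda_1s_L}$. She yields at least $\alpha x_j/\lambda_j$ before waiting cost. Weighting by $f_j/s_j$ and summing gives $\alpha E[X]-o(1)$.

In the same event, a second customer joins with total probability at most $\sum_{i=1}^L\lambda_is_i=L/(hM)$, and she waits at most $s_j$. So the expected waiting cost per cycle is at most $L/M$. Altogether,
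$$\mathcal Z^*\ge b+\alpha E[X]-o(1)=1-o(1).$$

**Every $k$-price policy earns at most $\alpha+\epsilon+2/M$.** Consider a price with purchase rate $\lambda>0$. Its *level* is the smallest $i\in\{0,\dots,L-1\}$ with $\lambda\ge\lambda_i/M$, or $L$ if there is none. From the definitions, a price of level $i$ satisfies
$$\psi(\lambda)\le\alpha x_i+\frac1M\quad\text{if }i\ge1,\qquad\quad\frac{\psi(\lambda)}\lambda\le\frac{h\,s_{i+1}}M\quad\text{if }i<L. \tag{6}$$

If the menu has no price of level $0$, all its rates are below $1/M$. By (5), the profit rate is then at most $\alpha+1/M$.

Otherwise, let $T$ be the set of those $x_i$, $i\ge1$, for which the menu has a price of level $i$. Then $|T|\le m$. Let $R_t$ be the remaining service time of the customer in service, or $0$ if the server is idle. Define
$$H_t=\max_\lambda\big(\psi(\lambda)-h\lambda R_t\big)^+\le\alpha,$$
where the maximum is over the rates of the menu.

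Consider a service of length $s_j$. While $R_t\ge s_j/M$, the second part of (6) shows that prices of level below $j$ contribute nothing to $H_t$. The first part then gives $H_t\le\alpha\lfloor x_j\rfloor_T+1/M$. So the integral of $H_t$ over this service is at most $s_j(\alpha\lfloor x_j\rfloor_T+2/M)$. By Lemma 1(b), the mean of this bound over the service time is
$$\alpha E\lfloor X\rfloor_T+\frac2M\ \le\ 1-b-\alpha\ell+\epsilon+\frac2M\ =\ \alpha-b+\epsilon+\frac2M. \tag{7}$$

Fix $N$ with $Z_N\ge0$, and admit nobody after arrival $N$. Let $A$ be the number admitted. All have left by time $\theta=t_N+W_N^{\max}$, and Lemma 3 gives $E[\theta]=N/\Lambda+o(N)$. By Wald's identity, the expected busy time is $E[A]$, so $E[A]\le E[\theta]$.

A customer who joins at time $t$ waits at least $R_t$. Since arrivals are Poisson, (5) gives
$$Z_N\le O(1)+bE[A]+E\int_0^\theta H_t\,dt,$$
where the $O(1)$ term accounts for the first customer. Bound $H_t$ by $\alpha$ when the server is idle, and apply (7) with Wald's identity to the services. This yields
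$$Z_N\le O(1)+\alpha\big(E[\theta]-E[A]\big)+\Big(\alpha+\epsilon+\frac2M\Big)E[A]\le O(1)+\Big(\alpha+\epsilon+\frac2M\Big)E[\theta].$$
Hence $\mathcal Z_k\le\alpha+\epsilon+2/M$. Since $\epsilon$ is arbitrary and $M$ can be taken large, Theorem 2 follows. ∎

## 4. Networks with Overtaking

If a customer can overtake an earlier one and then delay her, a pause may create a collision that was not there before. The next result shows that this is a real obstacle to any guarantee. The objective is defined as in Section 2.2, and policies see every movement in the network.

**Theorem 3.** *For every $k\ge1$ and $\epsilon>0$, there is a feed-forward Jackson network with Poisson arrivals, regular valuations and linear cost in which $\mathcal Z^*>0$ and $\mathcal Z_k\le\epsilon\mathcal Z^*$. All its stations but one have infinitely many servers.*

The network makes almost every gap between admissions very costly. The safe gaps occur at $J$ levels of precision. A finer level has room for twice as many customers, but reaching it requires halving the price. Each price then earns $O(1)$, while a dynamic policy earns a constant at every level.

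### 4.1. The Instance

Fix $J$. For $1\le i\le J$, let
$$d_i=10^{-i},\qquad\delta_1=10^{-J-2},\qquad\delta_{i+1}=\delta_i^3,\qquad\lambda_i=1/\delta_i .$$
Let $G_i(r)$ be the set of points within $r\delta_i$ of some number $d_i+\sum_{l>i}\sigma_ld_l$ with all $\sigma_l\in\{-1,0,1\}$. Put $G(r)=\bigcup_iG_i(r)$. Then $G_i(4)$ lies in $[0.8d_i,1.2d_i]$ and has length at most $8\cdot3^J\delta_i$.

We choose $\eta\le\delta_J/4$ small, and then an integer $K$ large. A customer first crosses a *branch*. A branch of nominal length $y$ consists of $K$ infinite-server exponential stations in series, each with mean $y/K$. So the crossing time concentrates at $y$ as $K\to\infty$.

With probability $1-\eta^2$, she takes the main branch, of nominal length $2$. Otherwise she takes a side branch of nominal length $2-z$. Here $z$ is uniform on the multiples of $\eta$ in $[-\eta,1]\setminus G(3)$, of which there are at most $2/\eta$. All branches feed one first-come first-served exponential server with mean $\eta$. The cost is $c(w)=hw$ with $h=30/\eta^4$.

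The *net* price is the price minus $h$ times the mean total service time. Expected profit is then net revenue minus $h$ times the waiting time at the last station.

Take $\Lambda=\lambda_J$. Let the net revenue curve interpolate linearly between $(0,0)$ and the points $(\lambda_i,2^{-i}\lambda_i)$. Its $i$-th slope lies in $[\frac23 2^{-i},2^{-i}]$, so it is concave. Net valuations lie in $[2^{-J},1/2]$, and net price $2^{-i}$ has purchase rate $\lambda_i$.

### 4.2. Upper Bound for $k$ Prices

Call a customer *punctual* if her crossing time is within $\eta/4$ of $2$. For large $K$, this fails with probability at most $2\eta^2\le1/\Lambda$. So customers who are not punctual bring net revenue at a rate of at most $1$.

Call an admission *bad* if a punctual customer was admitted a time $x\in[0,1)\setminus G(4)$ earlier. Condition on the history and on the crossing times of all earlier customers. For a bad admission, choose a multiple $z$ of $\eta$ with $x-z\in(\eta/2,3\eta/2]$. Then $z\in[-\eta,1]\setminus G(3)$.

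With probability at least $\eta^3/4$, the new customer takes side branch $z$ and crosses it within $\eta/4$ of its nominal length. She then reaches the last station after the punctual customer, and at most $2\eta$ later. The punctual customer's service time there is independent of these events. So the new customer's expected wait is at least
$$(\eta^3/4)\,\eta e^{-2}\ge1/h .$$
Bad admissions therefore have negative expected profit.

Call an admission *good* if it is not bad and the customer is punctual. Any two good admissions less than one time unit apart are separated by a gap in $G(4)$.

Fix a menu price with net value in $[2^{-i},2^{-i+1})$, taking $i=J$ if the value is smaller. Fix also a half-open time window of unit length. The good customers who pay this price belong to the Poisson process, of rate $\lambda_i$, of customers with net valuation at least $2^{-i}$.

Delete each point of that process that has another point in the window at a distance in $\bigcup_{l>i}G_l(4)$. The expected number deleted is at most
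$$2\lambda_i^2\cdot16\cdot3^J\delta_{i+1}=32\cdot3^J\delta_i\le1 .$$

All distances between the remaining good customers lie in $\bigcup_{l\le i}[0.8d_l,1.2d_l]$. Such a set has at most $2^i$ points. To see this, split it according to whether the distance to its smallest point lies in $[0.8d_1,1.2d_1]$. Each part has diameter less than $0.8d_1$, so we can repeat the argument with $d_2$, and so on.

Thus the good customers at this price bring expected net revenue at most $2^{-i+1}(2^i+1)\le3$ per window. Summing over the menu and the windows gives
$$\mathcal Z_k\le3k+1 .$$

### 4.3. Lower Bound for Dynamic Pricing

Start a cycle at time $0$ with an empty network. We define a time $a_w$ for each word $w\in\{0,1\}^J$, starting with $a_{\mathbf 0}=0$.

For $w\ne\mathbf 0$, let $i$ be the position of its last $1$, and let $w^-$ be $w$ with that $1$ changed to $0$. During the window
$$[\,a_{w^-}+d_i,\ a_{w^-}+d_i+\delta_i\,],$$
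post net price $2^{-i}$ until one customer joins. Let $a_w$ be her admission time, or the end of the window if nobody joins. Stay closed outside the windows. After the last window, wait until the network is empty and start a new cycle.

The window of $w$ lies within $2\delta_1$ of $\sum_iw_id_i$. So the windows are disjoint and occur in lexicographic order. Moreover,
$$a_w=\sum_{i:\,w_i=1}(d_i+e_i),$$
where $e_i\in[0,\delta_i]$ depends on $w$ only through its first $i$ letters. Hence, if $w$ and $w'$ first differ in position $i$, then $|a_w-a_{w'}|\in G_i(2)$.

Each window makes a sale with probability $1-1/e$, and $2^{i-1}$ words have their last $1$ in position $i$. So the expected net revenue per cycle is $J(1-1/e)/2>0.31J$. For small $\eta$ and large $K$, the expected cycle length is at most $3$.

It remains to bound the waiting cost. Let $\mathcal E$ be the event that at most one customer in the cycle takes a side branch, and that all crossing times are within $\eta/4$ of their nominal lengths. For large $K$, we have $P(\mathcal E^c)\le2\cdot4^J\eta^4$.

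On $\mathcal E$, arrivals at the last station are at least $\delta_J/2$ apart. Indeed, admissions are at least $0.8d_J$ apart, so the only pair to check is a side-branch customer admitted a time $x$ after a main-branch customer. For that pair, $x\in G(2)$ and $z\notin G(3)$ give $|x-z|>\delta_J$. So on $\mathcal E$ nobody waits unless some service time at the last station exceeds $\delta_J/2$.

The total wait is always at most $2^J$ times the total service time at the last station. Those service times are independent of the admissions and of $\mathcal E$. For fixed $J$, the expected waiting cost per cycle is therefore
$$h\cdot O\big(\eta^5+e^{-\delta_J/(2\eta)}\big),$$
which tends to $0$ with $\eta$.

So $\mathcal Z^*\ge J/10$, and $\mathcal Z_k/\mathcal Z^*\le10(3k+1)/J$. Taking $J$ large proves Theorem 3. ∎

## 5. Conclusion

In ordered systems, the worst-case value of dynamic pricing depends only on how many prices the provider is willing to list. The exact ratio is $\alpha_k$, so a loss of at most $\epsilon$ requires about $1/(2\epsilon)$ prices in the worst case, and that many always suffice. Once later customers can delay earlier ones, no fixed number of prices is enough in general.

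Three questions remain. First, outside the $GI/M/C$ queue, our policy makes its decisions by simulating a dynamic policy. We have not shown that a simple rule, such as a threshold on the expected delay, achieves a constant fraction there. Second, the tight instances use highly variable service times, so the exact constant for $k\ge2$ may be larger under exponential service. It can also be larger under other restrictions: for Poisson arrivals, regular valuations and $C\ge2$, the one-price bound of Bergquist and Elmachtoub already exceeds $1/2$. Third, Theorem 3 uses very large networks, and it would be useful to know how the ratio depends on the number of stations when overtaking is allowed.
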